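\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{sectsty}
\allsectionsfont{\centering\large}

\DeclareMathOperator{\Spec}{Spec} \DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL} \DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic} \DeclareMathOperator{\cores}{cor}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Rt}{{\widetilde R}}
\newcommand{\Bt}{{\widetilde B}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{\large\textbf{Rings of Moduli of Hyperelliptic Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

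\begin{abstract}
Let $R$ be a connected ring, let $X$ be a hyperelliptic curve over the separable closure of $R$, and let $G$ be the quotient of $\Aut(X)$ by the hyperelliptic involution. For semilocal $R$, with arbitrary residue characteristics, we give a necessary and sufficient condition for $X$ to be definable over its ring of moduli. The condition holds whenever $G$ is not cyclic. Over general rings a noncyclic $G$ no longer guarantees descent. For rings containing a field of characteristic other than $2$ we determine exactly for which ramification data it can fail.
\end{abstract}

\section{Introduction}

Let $X$ be a hyperelliptic curve of genus $g\ge2$, let $\iota$ be its hyperelliptic involution, and put $G=\Aut(X)/\langle\iota\rangle$. Such a curve may be isomorphic to all of its Galois conjugates and still fail to descend~\cite{Sh}. Huggins~\cite{Hu} proved that, over a field of characteristic $p\ne2$, this does not happen if $G$ is noncyclic or has order divisible by $p$. We study the same problem over a ring. It then asks for a model of a whole family of curves, or for a model with good reduction. (Section~2 defines the ``ring of moduli''.)

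Over fields much is known. D\`ebes and Emsalem~\cite{DE} constructed a canonical model $B$ of $X/\Aut(X)$ over the field of moduli. Building on work of Mestre~\cite{Me}, Lercier, Ritzenthaler and Sijsling~\cite{LRS} settled the cyclic case over perfect fields of characteristic not $2$: the curve descends exactly when $B$ has a rational point or $g$ and $|G|$ are both odd. Bresciani~\cite{Br} extended Huggins' theorem to imperfect fields. Over a general base, Gorchinskiy and Viviani~\cite{GV} studied tautological families on the locus where $G$ is trivial. I know of no earlier version of Huggins' theorem over rings.

Theorem~\ref{main} shows that both Huggins' theorem and the criterion of~\cite{LRS} hold over \emph{every} connected semilocal ring. The ring may be nonreduced or of mixed characteristic, neither $2$ nor $|G|$ need be invertible, and the automorphism groups of the fibers may jump. Corollary~\ref{good} is an application to good reduction.

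One would like to drop the word ``semilocal''. This is impossible, already in genus $2$. Theorem~\ref{global} proves Huggins' theorem, outside four explicit cases, over every connected ring that contains a field of characteristic not $2$ or in which $2|G|$ is invertible. Theorem~\ref{counter} shows that every curve in these four cases is a fiber of a counterexample. For rings that are not semilocal, residue characteristic $2$ and wild actions in mixed characteristic are not treated.

\section{Rings of Moduli}

Let $R$ be a commutative ring with connected spectrum. Let $\Rt$ be its separable closure, the union of its connected finite \'etale Galois extensions, and let $\Gamma=\Gal(\Rt/R)$. Every finite \'etale cover of $\Spec\Rt$ is a disjoint union of sections. In particular, if $e$ is invertible in $R$ and $M$ is a line bundle over $\Rt$, each generator of $M^{\otimes e}$ has exactly $e$ roots of order $e$ in $M$.

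A \emph{curve} over a ring is smooth and proper with geometrically connected fibers of dimension $1$. A \emph{conic} is a curve of genus $0$. A curve $X$ of genus $g\ge2$ is \emph{hyperelliptic} if it has an involution $\iota$ inducing a hyperelliptic involution on each geometric fiber. Then $P=X/\langle\iota\rangle$ is a conic, and $\pi\colon X\to P$ is finite locally free of degree $2$ and compatible with base change~\cite{LK}. The line bundle $\pi_*\OO_X/\OO_P$ has degree $-g-1$. Isomorphism schemes of curves of genus at least $2$ are finite and unramified~\cite[Theorem~1.11]{DM}. So over a connected base $\Aut(X)$ injects into the automorphism group of every geometric fiber, and $\iota$ is unique.

Let $X$ be a hyperelliptic curve over $\Rt$. Its \emph{ring of moduli} is the subring of $\Rt$ fixed by
\[\{\sigma\in\Gamma\mid {}^\sigma\! X\cong X\text{ over }\Rt\}.\]
This subgroup is open, because $X$ comes from a finite Galois extension $R'$ of $R$. Hence the ring of moduli is connected and finite \'etale over $R$, and it is semilocal if $R$ is. When $R$ is a field it is the field of moduli relative to $\Rt/R$. We say that $X$ \emph{can be defined over} $R$ if $X\cong X_0\otimes_R\Rt$ for a curve $X_0$ over $R$, called a \emph{model}.

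From now on we replace $R$ by the ring of moduli. Put $H=\Aut(X)$, $G=H/\langle\iota\rangle$ and $n=|G|$. Let $\Pi$ be the group of automorphisms of the scheme $X$ that lie over an element of $\Gamma$. It is profinite, with $\Gal(\Rt/R')$ as an open subgroup. The element $\iota$ is central in $\Pi$, and we have an exact sequence
\[1\longrightarrow H\longrightarrow\Pi\longrightarrow\Gamma\longrightarrow1.\]

\begin{prop}\label{split}
The curve $X$ can be defined over $R$ if and only if this sequence has a continuous splitting.
\end{prop}
\begin{proof}
A continuous splitting is a Galois descent datum on $X$. It is effective because the canonical bundle is ample.
\end{proof}

Two remarks will be used repeatedly. First, if an extension of $\Gamma$ by an abelian group splits over a subgroup of index $j$, then its class is killed by $j$, by corestriction. Second, our constructions of splittings use only that $H$ contains $\iota$ and acts faithfully on the fibers. Since passing to $R_{\rm red}$ does not change $\Gamma$, we may do so, keeping the groups $H$ and $\Pi$.

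The next lemma replaces Kummer theory when $2$ is not invertible.

\begin{lem}\label{two}
Let $R$ be semilocal and let $\alpha\in H^2(\Gamma,\Z/2\Z)$. Suppose that $\alpha$ vanishes on an open subgroup $\Gamma_1$ of index $2$, and that the class $(-1)^\alpha\in H^2(\Gamma,\Rt^*)$ is trivial. Then $\alpha=0$.
\end{lem}
\begin{proof}
Let $\chi\in H^1(\Gamma,\Z/2\Z)$ have kernel $\Gamma_1$. Let $R_1$ be the corresponding quadratic extension, with conjugation $c\mapsto\ol c$. The kernel of restriction to $\Gamma_1$ consists of the multiples of $\chi$, so $\alpha=\beta\cup\chi$ for some $\beta\in H^1(\Gamma,\Z/2\Z)$.

The quadratic algebra of $\beta$ has an element $z$ of trace $-1$ with $1+2z$ a unit. Indeed, there is one over each residue field, and these lift because $R$ is semilocal and the trace is surjective. So this algebra is given by an equation $z^2+z=b$, with $1+4b\in R^*$.

Regard $\chi$ as taking the values $0,1\in\Z$. The coboundary of $\sigma\mapsto(1+2z)^{\chi(\sigma)}$ is
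\[(\sigma,\tau)\mapsto(-1)^{\beta(\sigma)\chi(\tau)}(1+4b)^{\chi(\sigma)\chi(\tau)}.\]
Thus the class of $1+4b$ in $R^*/N(R_1^*)=H^2(\Gamma/\Gamma_1,R_1^*)$ has trivial inflation. Inflation is injective since $\Pic(R_1)=0$. So $1+4b=u\ol u$ with $u\in R_1^*$.

Since $\Pic(R/4R)=0$, Hilbert's Theorem~90 gives $u\equiv w/\ol w\pmod 4$ for a unit $w$ of $R_1/4R_1$. This unit lifts to a unit of the semilocal ring $R_1$. Dividing $u$ by $w/\ol w$, we may assume $u=1+4c$. Then $\delta=b-(c+\ol c+4c\ol c)$ satisfies $4\delta=0$. Choose $\theta\in R_1$ of trace $1$ and replace $c$ by $c+\theta\delta$. Now $1+4c$ is unchanged and $b=c+\ol c+4c\ol c$.

Choose $z_1,z_2\in\Rt$ with $z_1^2+z_1=c$ and $z_2^2+z_2=\ol c$. Then $z'=z_1+z_2+2z_1z_2$ satisfies $z'^2+z'=b$. Replacing one $z_i$ by $-1-z_i$ replaces $z'$ by $-1-z'$. Hence $\beta=\cores(\beta_1)$, where $\beta_1$ is the character of $\Gamma_1$ defined by $z_1$. Therefore $\alpha=\cores(\beta_1\cup\chi|_{\Gamma_1})=0$.
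\end{proof}

\section{Finite Groups Acting on Conics}

We begin with Dickson's classification. A branch point of $G$ means a branch point of $\PP^1\to\PP^1/G$.

\begin{lem}\label{dickson}
Let $k$ be algebraically closed of characteristic $p\ge0$, and let $G\ne1$ be a finite subgroup of $\PGL_2(k)$.
\begin{enumerate}
\item[(a)] Suppose $p\nmid|G|$. Then $G$ is cyclic with two branch points, or $G$ is dihedral of order $2j\ge4$, $A_4$, $S_4$ or $A_5$, with three branch points of indices $(2,2,j)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ respectively.
\item[(b)] Suppose $p\mid|G|$. Then there is one wild branch point and at most one other. A wild inertia group has the form $A\rtimes C_d$, where $A$ is a group of $q$ translations, $d\mid q-1$, and $C_d$ acts by the $d$th roots of unity. There is only one branch point exactly when $G=A$. Put $m=(q-1)/d$.

If $p$ is odd and $G\ne A\rtimes C_d$, then either $G=\PSL_2(\F_q)$ and $m=2$, or $G=\PGL_2(\F_q)$ and $m=1$, or $p=3$, $G=A_5$ and $m=1$.

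If $p=2$ and $G\ne A\rtimes C_d$, then $G$ is $\PGL_2(\F_q)$ or is dihedral of order $2j$ with $j$ odd.
\end{enumerate}
\end{lem}
\begin{proof}
See~\cite{VM}.
\end{proof}

\begin{lem}\label{conic}
Let $C$ be a conic over a connected semilocal ring $R$. Then $C$ has a point over a quadratic \'etale $R$-algebra. If $C$ has a line bundle of odd degree, in particular if $C(R)\neq\varnothing$, then $C\cong\PP^1_R$.
\end{lem}
\begin{proof}
The module $H^0(C,\omega_C^{-1})$ is free of rank $3$ and compatible with base change. Each closed fiber has an \'etale anticanonical divisor: take a general one if the residue field is infinite, and two rational points if it is finite. Lift their equations simultaneously. For the second claim, twist by a power of $\omega_C$ to get a line bundle of degree $1$. Its sections form a free module of rank $2$ and define an isomorphism with $\PP^1_R$.
\end{proof}

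\begin{lem}\label{quot}
Let a group $G$ of order $n$ act on a conic $P$, faithfully on each geometric fiber. Then $P/G$ is a conic, and $\varphi\colon P\to P/G$ is finite locally free of degree $n$ and compatible with base change. It is a $G$-torsor away from the branch points. The line bundle $\det\varphi_*\OO_P$ has degree $1-n$.
\end{lem}
\begin{proof}
Working \'etale locally on the base, we may assume that $P=\PP^1$ with coordinate $x$, and that the orbits of $0$ and $\infty$ are disjoint. The function $\prod_{\gamma\in G}\gamma^*x$ defines an invariant finite locally free map $\varphi\colon P\to\PP^1$ of degree $n$. On each geometric fiber this is the quotient map. So it is a torsor over the complement $U$ of the branch locus.

The image of an invariant local section of $\varphi_*\OO_P$ in the locally free sheaf $\varphi_*\OO_P/\OO$ vanishes on $U$. It is therefore zero, because $U$ is dense in every fiber. Thus $\varphi$ is the quotient map, and the argument applies after any base change. The degree is computed from $\chi(\varphi_*\OO_P)=1$ on a fiber.
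\end{proof}

\begin{lem}\label{fix}
In the situation of Lemma~\ref{quot}, let the base be $\Rt$ and let $1\neq\gamma\in G$. The fixed scheme $\Phi$ of $\gamma$ is finite locally free of degree $2$. If the order of $\gamma$ is invertible, $\Phi$ consists of two disjoint sections. If $\gamma$ has odd prime order $p$, $pR=0$ and $R$ is reduced, then $\Phi_{\rm red}$ is a single section.
\end{lem}
\begin{proof}
The scheme $\Phi$ is the pullback of the diagonal by $(1,\gamma)$, so it is a relative Cartier divisor of degree $2$. In the first case its geometric fibers have two points, so it is \'etale. In the second case write $\OO_\Phi=\Rt\oplus M$, where $M$ is the kernel of the trace. The multiplication $M^{\otimes2}\to\Rt$ vanishes at every point, hence is zero.
\end{proof}

\section{Models of Hyperelliptic Curves}

We return to the curve $X$ of Section~2. The group $\ol\Pi=\Pi/\langle\iota\rangle$ acts on $P$, so $\Gamma=\ol\Pi/G$ acts on $\Bt=P/G$. Hence $\Bt$ descends to a conic $B$ over $R$. Over a field this is the canonical model of~\cite{DE}. We call $B$ the \emph{canonical conic} of $X$. A \emph{Weierstrass model} is a model given by an equation $y^2+h(x)y=f(x)$ with $\deg h\le g+1$ and $\deg f\le 2g+2$.

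\begin{prop}\label{weier}
Let $R$ be semilocal. Then $X$ has a Weierstrass model over $R$ if and only if $B(R)\ne\varnothing$.
\end{prop}
\begin{proof}
For any model $X_0$, the map $\varphi$ descends to $X_0/\langle\iota\rangle\to B$. This proves one direction.

Suppose that $B(R)\ne\varnothing$, so that $B\cong\PP^1_R$. By Lemma~\ref{dickson}, $\varphi$ has at most three branch points in each geometric fiber, and at most two in characteristic $2$. So every closed fiber of $B$ has a rational point that is not a branch point. Lift these points to $b\in B(R)$. Then $b$ misses the branch locus, and $G$ permutes the sections of $P$ above $b$ simply transitively. Let $\Pi_0\subset\Pi$ be the stabilizer of one of them. It is a central extension of $\Gamma$ by $\langle\iota\rangle$. It defines a model $P_0$ of $P$ with an $R$-point, so $P_0\cong\PP^1_R$.

Fix a large odd integer $j$. Over the residue field of each maximal ideal choose a monic separable polynomial of degree $j$ with no root in the branch locus of $\pi$. Over a finite field an irreducible polynomial will do. Lift these to one monic polynomial over $R$. Its zero scheme is finite \'etale and has a connected component of odd degree. This gives a section of $P$ that misses the branch locus of $\pi$ and is fixed by a subgroup $\Gamma_1\subset\Gamma=\Pi_0/\langle\iota\rangle$ of odd index. The two sections of $X$ above it are exchanged by $\iota$, so the stabilizer of one of them splits $\Pi_0$ over $\Gamma_1$. Hence $\Pi_0$ splits.

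We obtain a model $X_0$ with a double cover $\pi_0\colon X_0\to\PP^1_R$. Since $\Pic(R)=0$ and $H^1(\PP^1_R,\OO(g+1))=0$, we have $\pi_{0*}\OO\cong\OO\oplus\OO(-g-1)$. The multiplication on this sheaf gives the equation.
\end{proof}

\begin{prop}\label{point}
Let $R$ be semilocal. Suppose that $G$ is not cyclic, or that $pR=0$ for a prime $p$ dividing $n$. Then $B(R)\ne\varnothing$.
\end{prop}
\begin{proof}
There are three cases.

\emph{Case 1: the Sylow $2$-subgroups of $G$ are not cyclic, or $n$ is even and $2R=0$.} The group $\ol\Pi$ acts on $\det\varphi_*\OO_P$, and $G$ acts through a character $G\to\Rt^*$. Where $\varphi$ is a torsor, $\varphi_*\OO_P$ is \'etale locally the regular representation. So this character is the sign of the regular representation, which is trivial under either hypothesis. The line bundle therefore descends to $B$. Its degree $1-n$ is odd, and Lemma~\ref{conic} applies.

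\emph{Case 2: $G$ is dihedral of order $2j$, with $j\ge3$ odd.} Let $\Phi$ be the fixed scheme of the characteristic subgroup $C_j$. It has degree $2$ and is stable under $\ol\Pi$. A reflection $\tau\in G$ acts nontrivially on each geometric fiber of $\Phi$. Indeed, if the fiber has two points then $\tau$ exchanges them. Otherwise the characteristic is $j$, and $\tau$ acts by $-1$ on the tangent line.

Let $1,\theta$ be a basis of $\OO(\Phi)$ and write $\tau\theta-\theta=u\theta+v$. Then $u$ and $v$ generate the unit ideal, so $\OO(\Phi)^\tau=\Rt$. The invariant map $\Phi\to\Bt$ thus factors through a unique section of $\Bt$. By uniqueness this section is fixed by $\Gamma$.

\emph{Case 3: all other groups.} By Lemma~\ref{dickson}, in each geometric fiber $G=A\rtimes C_d$, where $A\ne1$ is a $p$-group and $p$ is the characteristic of the fiber, which is odd. Only one prime can divide the order of a nontrivial normal subgroup of $G$ of prime power order, because $A$ is its own centralizer. So $p$ is the same for all fibers, and $p$ is nilpotent in $R$. Over $R_{\rm red}$ the group $A$ has a unique fixed section, by Lemma~\ref{fix}. It is fixed by $\ol\Pi$, so $B(R_{\rm red})\ne\varnothing$. This point comes from $R/I$ for a finitely generated nilpotent ideal $I$, and it lifts to $R$ because $B$ is smooth.
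\end{proof}

For the rest of this section $R$ need not be semilocal. We assume instead the following condition.
\begin{itemize}
\item[$(*)$] The element $2$ is invertible in $R$. Either $G$ is not cyclic and $n$ is invertible in $R$ (the \emph{tame} case), or $pR=0$ for a prime $p$ dividing $n$ (the \emph{wild} case).
\end{itemize}
Let $D\subset P$ be the branch divisor of $\pi$. It is \'etale, so it is a disjoint union of sections.

\begin{lem}\label{sections}
Assume $(*)$ and let $R$ be reduced. The sections in $D$ and the fixed sections of the nontrivial elements of $G$ are pairwise equal or disjoint.
\end{lem}
\begin{proof}
Suppose that a fixed section of $\gamma$ meets one of $\gamma'$. Then $\langle\gamma,\gamma'\rangle$ fixes a geometric point. If this group is cyclic of invertible order, $\gamma$ and $\gamma'$ have the same fixed sections. Otherwise it has a nontrivial normal $p$-subgroup. The unique fixed section of that subgroup passes through the point and is fixed by $\gamma$ and $\gamma'$, so it equals both given sections. Finally, a section in $D$ that meets a fixed section of $\gamma$ meets its own image under $\gamma$. It is therefore fixed by $\gamma$.
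\end{proof}

So, over $R_{\rm red}$, the branch points of $P\to\Bt$ form disjoint sections $b_i$. Let $n_i$ and $e_i\in\{n_i,2n_i\}$ be the ramification indices above $b_i$ of $P\to\Bt$ and $X\to\Bt$. The other branch points of $X\to\Bt$ form $r$ further disjoint sections, where $r$ is the number of free $G$-orbits in $D$. These numbers can be read off from any geometric fiber. The group $\Gamma$ permutes the $r$ sections, and it permutes the $b_i$ preserving the pairs $(n_i,e_i)$. In the wild case we take $b_1$ to be the wild branch point, and we define $q$, $d$ and $m$ as in Lemma~\ref{dickson}(b).

The next lemma adapts the method of tangential base points, used over fields in~\cite{DE,SV}.

\begin{lem}\label{tangent}
Assume $(*)$ and let $R$ be reduced. Suppose that $\Gamma$ fixes $b_i$, and let $L\in\Pic(R)$ be the conormal bundle of the resulting section of $B$. Let $e$ be $e_i$ in the tame case and the prime-to-$p$ part of $e_i$ in the wild case. If $L\cong M^{\otimes e}$ for some $M\in\Pic(R)$, then $\Pi$ splits.
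\end{lem}
\begin{proof}
Let $z$ be a section of $X$ above $b_i$, with conormal bundle $T$. Its stabilizer $\Pi_z$ is an extension of $\Gamma$ by the inertia group $I$, of order $e_i$. The pullback of $b_i$ to $X$ is the divisor $\sum_{h\in H}hz$, since this holds on every fiber and the base is reduced. Put $T'=T^{\otimes e_i/e}$. We get a $\Pi_z$-equivariant isomorphism $M^{\otimes e}\otimes\Rt\cong T'^{\otimes e}$.

This isomorphism has $e$ roots $M\otimes\Rt\cong T'$, and $\Pi_z$ permutes them. The group $I$ acts on $T'$ through a surjection onto $\mu_e$. So the stabilizer of one root is an extension of $\Gamma$ by a group of order $e_i/e$. In the tame case we are done.

In the wild case this kernel is a $p$-group. The additive group $\Rt$ has no higher Galois cohomology. The Artin--Schreier sequence therefore gives $H^2(\Gamma',\Z/p\Z)=0$ for every open $\Gamma'\subset\Gamma$. Thus $\Gamma$ has $p$-cohomological dimension at most $1$, and every extension of $\Gamma$ by a finite $p$-group splits~\cite[I.3.4]{Se}.
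\end{proof}

\section{The Main Results}

\begin{thm}\label{main}
Let $R$ be a connected semilocal ring. Let $X$ be a hyperelliptic curve of genus $g$ over $\Rt$ with ring of moduli $R$. Let $G=\Aut(X)/\langle\iota\rangle$ and let $B$ be the canonical conic.
\begin{enumerate}
\item[(a)] If $G$ is not cyclic, or if $pR=0$ for a prime $p$ dividing $|G|$, then $X$ has a model $y^2+h(x)y=f(x)$ over $R$.
\item[(b)] In general, $X$ can be defined over $R$ if and only if $B(R)\ne\varnothing$ or both $g$ and $|G|$ are odd.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Propositions~\ref{weier} and~\ref{point}.

For (b), let $X_0$ be a model and put $P_0=X_0/\langle\iota\rangle$. If $g$ is even, $P_0$ has a line bundle of odd degree $-g-1$. Then $P_0$, and hence $B$, has an $R$-point. If $n$ is even, the determinant of the direct image of $\OO_{P_0}$ on $B$ has odd degree $1-n$. Again $B(R)\ne\varnothing$.

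By Proposition~\ref{weier}, it remains to split $\Pi$ when $g$ and $n$ are odd and $B(R)=\varnothing$. Then $G$ is cyclic by Proposition~\ref{point}, so $H=\langle\iota\rangle\times C_n$. The class of $\Pi$ is a pair
\[(\alpha,\alpha')\in H^2(\Gamma,\Z/2\Z)\times H^2(\Gamma,C_n).\]
By Lemma~\ref{conic}, $B$ has a point over a quadratic \'etale algebra, which must be connected. By Proposition~\ref{weier}, both classes vanish on the corresponding subgroup of index $2$. Hence $\alpha'=0$.

Let $\omega$ be a generator of $(\det H^0(X,\Omega_X))^{\otimes n}$. The action of $\Pi$ on $\omega$ defines a continuous crossed homomorphism $c\colon\Pi\to\Rt^*$. It is trivial on $C_n$. Since $\iota$ acts by $-1$ on regular differentials, $c(\iota)=(-1)^{gn}=-1$. If $s\colon\Gamma\to\Pi$ is a continuous set-theoretic section, the coboundary of $c\circ s$ therefore represents $(-1)^\alpha$. Lemma~\ref{two} gives $\alpha=0$.
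\end{proof}

\begin{cor}\label{good}
Let $R$ be a semilocal Dedekind domain with fraction field $K$, and let $X$ be any hyperelliptic curve over $\Rt$. If the geometric generic fiber of $X$ has a model over $K$, then $X$ can be defined over $R$.
\end{cor}
\begin{proof}
The curve $X$ and its conjugates come from a finite Galois extension $R'$, which is Dedekind. In the isomorphism scheme of two of them, the closure of a point of the generic fiber is finite, flat and unramified over $R'$, hence \'etale. So every isomorphism of their geometric generic fibers is defined over $\Rt$. It follows that $R$ is the ring of moduli, that the generic fiber has the same group $G$, and that its canonical conic is $B\otimes K$. Since $B(R)=B(K)$, the claim follows from Theorem~\ref{main}(b), applied to $K$ and to $R$.
\end{proof}

For example, let $\Sigma$ be a finite set of primes of a number field $K$, possibly including primes above $2$. Suppose that a hyperelliptic curve over $K$ has, over some extension unramified above $\Sigma$, a twist with good reduction above $\Sigma$. Then it has such a twist over $K$.

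We now turn to rings that are not semilocal, using the notation introduced after Lemma~\ref{sections}.

\begin{thm}\label{global}
Let $R$ be any connected ring, and let $X$ be a hyperelliptic curve over $\Rt$ with ring of moduli $R$. Assume $(*)$. Then $X$ can be defined over $R$, except possibly in the following cases.
\begin{enumerate}
\item[(i)] $G$ has three branch points, $r$ is odd, and for some numbering $(n_1,e_1)=(n_2,e_2)$ and $e_3$ is even.
\item[(ii)] $\Aut(X)$ is the quaternion group of order $8$, $r$ is even, and $-2$ is not a square in $R$.
\item[(iii)] $G$ has one branch point and $r$ is odd.
\item[(iv)] $G$ has two branch points and $\gcd(m,r,e_1,e_2)>1$.
\end{enumerate}
\end{thm}
\begin{proof}
We assume that none of (i)--(iv) holds and show that $\Pi$ splits. We may take $R$ to be reduced. Cases 1--4 are tame and Case 5 is wild. In the tame case let $t$ be the coordinate on $\Bt$ with values $1,-1,\infty$ at $b_1,b_2,b_3$. An element of $\Gamma$ that fixes $b_3$ sends $t$ to $\pm t$.

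\emph{Case 1: the pairs $(n_i,e_i)$ are distinct.} Then $\Gamma$ fixes $t$. The conormal bundle of $b_3$ is trivial, and Lemma~\ref{tangent} applies.

In the next three cases we number the $b_i$ so that $(n_1,e_1)=(n_2,e_2)$.

\emph{Case 2: $r$ is odd.} Then $e_3$ is odd, so $n_1=n_2=2\ne n_3$ and $\Gamma$ fixes $b_3$. The function $t^{-2}$ trivializes the square of the conormal bundle $L$ of $b_3$. Thus $L\cong L^{\otimes e_3}$, and Lemma~\ref{tangent} applies.

\emph{Case 3: $r$ is even and $\Gamma$ fixes $b_3$.} The section $t=0$ is fixed by $\Gamma$ and misses the $b_i$. Let $s$ be any section of $P$ above it. Its stabilizer $\Pi_s$ is an extension of $\Gamma$ by $\langle\iota\rangle$. Write $\pi_*\OO_X=\OO_P\oplus\mathcal N$, where $\iota$ acts on $\mathcal N$ by $-1$ and $\mathcal N^{\otimes2}=\OO_P(-D)$.

Let $F(t)$ be the monic polynomial of degree $r$ that cuts out the images of the free orbits in $D$. It is fixed by $\Gamma$ because $r$ is even, and it generates $\OO_P(-D)$ near $s$. So $(s^*\mathcal N)^{\otimes2}$ has a $\Pi_s$-invariant generator. Its two square roots are exchanged by $\iota$, and the stabilizer of one of them splits $\Pi_s$.

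\emph{Case 4: $r$ is even and $\Gamma$ moves $b_3$.} Then $G=(\Z/2\Z)^2$ and $e_1=e_2=e_3$. After renumbering, the stabilizer $\Gamma_1$ of $b_3$ has odd index in $\Gamma$. If $e_i=2$, then $H$ is elementary abelian. In that case $\Pi$ splits over $\Gamma_1$ by Case~3, hence over $\Gamma$.

If $e_i=4$, then $H$ is the quaternion group, so $\sqrt{-2}\in R$. The module $H^0(P,\omega_P^{-1})$ is the sum of three line bundles, one for each nontrivial character of $G$. The equation of $P$ in its anticanonical embedding is diagonal and identifies their squares. Taking square roots over $\Rt$, we may write
\[P\colon\ x_1^2+x_2^2+x_3^2=0,\]
where $G$ acts by sign changes and $x_i=0$ lies above $b_i$.

Let $\sigma\in\Gamma$ act on this conic through its action on coefficients and its permutation of the indices. This lifts the action of $\sigma$ on $\Bt$, which is determined by its effect on the three $b_i$. Two lifts differ by an element of $G$, so we have defined a splitting $\Gamma\to\ol\Pi$. Let $\Pi_0\subset\Pi$ be the preimage of its image. The part of $\Pi_0$ above $\Gamma_1$ is the stabilizer of $s=(1:1:\sqrt{-2})$, which lies above $t=0$. It splits by Case~3. Hence $\Pi_0$ splits.

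\emph{Case 5: the wild case.} Here $\Gamma$ fixes each $b_i$. Suppose first that there is one branch point. Then $r$ is even and $G=A$. Since $D$ has even degree, it does not contain the fixed section of $A$. So $e_1=q$, and Lemma~\ref{tangent} applies with $e=1$.

Suppose that there are two branch points, and let $L$ be the conormal bundle of $b_1$. Then $B\setminus b_1$ is the total space of $L$, with zero section $b_2$, and the conormal bundle of $b_2$ is $L^{-1}$. The $r$ further branch sections are generators of $L\otimes\Rt$ permuted by $\Gamma$. Their product trivializes $L^{\otimes r}$.

Let $s$ be a section of $P$ above $b_1$, with inertia group $A\rtimes C_d$ and conormal bundle $T$. For $1\ne a\in A$, the map $w\mapsto a^*w-w$ on the ideal of $s$ induces a homomorphism $T\to T^{\otimes2}$. It is an isomorphism on each fiber, where $a$ is a translation. So it is a generator of $T$. The product of these $q-1$ generators is invariant under the stabilizer of $s$ in $\Pi$. Since $L^{\otimes m}\otimes\Rt\cong T^{\otimes qdm}=T^{\otimes q(q-1)}$ equivariantly, $L^{\otimes m}$ is trivial.

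Thus the order of $L$ divides $\gcd(m,r)$. By Lemma~\ref{dickson}, either $m\le2$, or the prime-to-$p$ parts of $e_1$ and $e_2$ both lie in $\{d,2d\}$. As (iv) fails, in both cases some $e_i$ is prime to $\gcd(m,r)$. Lemma~\ref{tangent} applies to that $b_i$.
\end{proof}

We finish by showing that no exception can be removed. For (i), (iii) and (iv) we use the familiar approximation of a classifying space by a variety. We combine it with Quillen's theorem~\cite{QV}: if $N$ is a finite group, a class in $H^*(N,\F_\ell)$ that vanishes on every elementary abelian $\ell$-subgroup is nilpotent.

\begin{lem}\label{obstruct}
Let $Y$ be a smooth connected affine variety over an algebraically closed field in which the prime $\ell$ is invertible. Let a finite group $N$ act on a hyperelliptic curve $\mathcal X\to Y$, compatibly with an action on $Y$. Let $H$ be a normal subgroup of index $\ell$ that acts trivially on $Y$. Suppose that:
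\begin{enumerate}
\item[(1)] $H$ is the full automorphism group of some fiber $X_1$;
\item[(2)] $N$ fixes a point $y_0\in Y$, and $N/H\cong\mu_\ell$ acts by multiplication on a coordinate $t$ of $\mathcal X_{y_0}/H$;
\item[(3)] $\ell$ divides the ramification indices of $\mathcal X_{y_0}\to\mathcal X_{y_0}/H$ above $t=0$ and $t=\infty$.
\end{enumerate}
Then there are a smooth affine domain $R$ and a hyperelliptic curve $X$ over $\Rt$, with ring of moduli $R$, automorphism group $H$ and $X_1$ as a fiber, that cannot be defined over $R$.
\end{lem}
\begin{proof}
Suppose that $w\in N\setminus H$ has order $\ell$. It fixes a point of $\mathcal X_{y_0}/\langle\iota\rangle$, necessarily above $t=0$ or $t=\infty$. After replacing $w$ by $w\iota$ if necessary when $\ell=2$, it fixes a point of $\mathcal X_{y_0}$ above this one. The stabilizer of that point has cyclic Sylow $\ell$-subgroups. Its intersection with $H$ is a normal subgroup of order divisible by $\ell$, so it contains $w$. This is a contradiction.

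Hence every elementary abelian $\ell$-subgroup of $N$ lies in $H$. Let $c$ generate $H^2(\mu_\ell,\F_\ell)$. All powers of $c$ are nonzero, but by Quillen's theorem some $c^j$ has zero inflation to $N$.

Let $Z$ be the affine quadric $\sum_{i=0}^ju_iv_i=1$. The group $\mu_\ell$ acts freely on it by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. Put $\Spec R=(Y\times Z)/\mu_\ell$, and let $X$ be the pullback of $\mathcal X$ to $\Rt$. By (1), $\Aut(X)=H$. The action of $N$ shows that the ring of moduli is $R$ and that $\Pi=\Gamma\times_{\mu_\ell}N$.

A splitting would lift $\Gamma\to\mu_\ell$ to $N$. Then $c^j$ would vanish in the \'etale cohomology of $\Spec R$, and so in that of $(\{y_0\}\times Z)/\mu_\ell$. But $Z$ is an affine space bundle over $\mathbb A^{j+1}\setminus\{0\}$, so $H^i(Z,\F_\ell)=0$ for $0<i\le2j$. By the Hochschild--Serre spectral sequence, $H^{2j}(\mu_\ell,\F_\ell)$ injects into $H^{2j}(Z/\mu_\ell,\F_\ell)$. So there is no splitting.
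\end{proof}

\begin{thm}\label{counter}
Let $k$ be a field of characteristic not $2$. Let $X_1$ be a hyperelliptic curve over $\ol k$ that satisfies $(*)$ and one of the conditions {\rm(i)--(iv)}, with $k$ in place of $R$. Then there are a regular domain $R\supset k$ and a hyperelliptic curve $X$ over $\Rt$ with the following properties: $X_1$ is a geometric fiber of $X$, $\Aut(X)=\Aut(X_1)$, the ring of moduli of $X$ is $R$, and $X$ cannot be defined over $R$.
\end{thm}
\begin{proof}
Put $H=\Aut(X_1)$ and $G=H/\langle\iota\rangle$. By Lemma~\ref{dickson} there are three cases. In the first two we work over $\ol k$ and apply Lemma~\ref{obstruct}.

\emph{Case 1: (i) holds, or (iv) holds and $G=\PSL_2(\F_q)$.} Take $\ell=2$. Choose a coordinate $t$ on $\PP^1/G$ for which the $b_i$ are $1,-1,\infty$ in case (i), and $\infty,0$ in case (iv). The group $G$ has index $2$ in a subgroup $\ol N\subset\PGL_2(\ol k)$ whose other elements send $t$ to $-t$. This group is dihedral, $S_4$ or $\PGL_2(\F_q)$.

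Write $t=U/V$ with binary forms of degree $n$. Let $f_0$ be the form whose simple zeros are the nonfree orbits in $D$. Let $Y$ be the variety of monic separable polynomials $F$ of degree $r$ with no zero at any $b_i$. Consider the family
\[y^2=f_0\,V^rF(U/V).\]
It has $X_1$ as a fiber. Let $\ol N/G$ act on $Y$ by $F(t)\mapsto(-1)^rF(-t)$. The forms $f_0$ and $V$ are preserved by $\ol N$ up to constants. So a central extension $N$ of $\ol N$ by $\langle\iota\rangle$ acts on the family. For $y_0$ take an odd polynomial in case (i) and an even one in case (iv). Condition (3) holds in case (i) because $F(0)=0$ and $e_3$ is even, and in case (iv) because $e_1$ and $e_2$ are even.

\emph{Case 2: (iii) or (iv) holds and $G=A\rtimes C_d$.} Take $\ell=2$ in case (iii). In case (iv) let $\ell$ be a prime dividing $\gcd(m,r,e_1,e_2)$. Then $\mu_{d\ell}\subset\F_q^*$. Let $Y$ be the variety of pairs $(\lambda,F)$, where $\lambda\colon\F_q\to\ol k$ is injective and $\F_p(\mu_d)$-linear, and $F$ is monic and separable of degree $r$, with $F(0)\ne0$ if $d>1$. For a suitable $\epsilon\in\{0,1\}$, equal to $0$ if $d=1$, the curve $X_1$ is a fiber of
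\[y^2=u^\epsilon F(u^d),\qquad u=\prod_{a\in\F_q}(x-\lambda(a)).\]
Let $N$ be generated by the translations $x\mapsto x+\lambda(a)$ and the maps
\[(\lambda,F,x,y)\mapsto\bigl(\zeta\lambda(\zeta^{-1}\,\cdot\,),\ \zeta^{dr}F(\zeta^{-d}\,\cdot\,),\ \zeta x,\ \eta y\bigr),\]
where $\zeta\in\mu_{d\ell}$ and $\eta^2=\zeta^{\epsilon+dr}$. Such a map multiplies $u$ by $\zeta$ and $t=u^d$ by $\zeta^d$. The translations and the maps with $\zeta^d=1$ generate $H$. For $y_0$ let $\lambda$ be the inclusion, and let $F$ be odd in case (iii) and a polynomial in $t^\ell$ in case (iv). In case (iii) the points above $t=0$ and $t=\infty$ are Weierstrass points. In case (iv) $\ell$ divides $e_1$ and $e_2$. So (3) holds.

\emph{Case 3: (ii) holds.} Here $g=2r+2$. We have $r\ge2$, since the curve with $r=0$ has more automorphisms. Let $Y$ be the $k$-variety of forms $F$ of degree $r$ on the line $u_1+u_2+u_3=0$ that have simple zeros and for which
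\[F_1=F(0,1,-1),\qquad F_2=F(-1,0,1),\qquad F_3=F(1,-1,0)\]
are nonzero. The $F_i$ are independent linear functions of $F$. The group $S_3$ permutes the $u_i$, and it permutes the $F_i$ because $r$ is even. Let $S_3$ act on $\GL_3$ by left multiplication by permutation matrices. Then it acts freely on $W=Y\times\GL_3$, an open subset of a linear representation. Put $R=\OO(W)^{S_3}$.

Consider the conic and divisor
\[P\colon\ x_1^2+x_2^2+x_3^2=0,\qquad D\colon\ x_1x_2x_3F(x_1^2,x_2^2,x_3^2)=0.\]
Permuting the $x_i$ descends this pair from $W$ to $R$. Over $\Rt$ we have $P\cong\PP^1$, and there is a double cover $X$ branched along $D$, unique up to isomorphism. Its ring of moduli is therefore $R$. It has $X_1$ as a fiber, so $\Aut(X)=H$. Thus $\ol\Pi=G\rtimes\Gamma$, where $G$ is the group of sign changes of determinant $1$ and $\Gamma$ acts on it through $S_3$.

Suppose that $X$ has a model $X_0$. The conic $P_0=X_0/\langle\iota\rangle$ has a line bundle of odd degree, since $g$ is even. So it has a point over every field containing $R$. It is the twist of the descended conic by a class $\xi\in H^1(\Gamma,G)$.

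Since $\Pic(W)=0$, the restriction of $\xi$ to $W$ is a triple $(c_1,c_2,c_3)$ of units modulo squares. Its product is $1$, and $S_3$ permutes it through the indices. Modulo squares, $\OO(W)^*$ is the direct sum of two $S_3$-modules. One has basis $F_1,F_2,F_3$. The other is generated by $k^*$, the determinant and an equation of the irreducible discriminant hypersurface, and $A_3$ acts trivially on it. The components of the $c_i$ in the second module are equal with product $1$, hence trivial. In the first module $c_1$ is fixed by the transposition $(2\,3)$. This leaves two possibilities:
\[(c_1,c_2,c_3)=(1,1,1)\quad\text{or}\quad(F_2F_3,\,F_1F_3,\,F_1F_2).\]

In the second case $P_0$ is the conic $\sum F_ix_i^2=0$ over $k(W)$. It has no point, because the $F_i$ are independent variables.

In the first case $\xi$ is trivial, because $H^1(S_3,G)=0$. Let $K\subset k(W)$ be the fixed field of $(1\,2)$, and let $w\ne0$ be a linear function on $W$ negated by $(1\,2)$. Then $K$ is a rational function field over $k$ with $v=w^2$ as one of its variables. Substituting $x_1=a+wb$ and $x_2=a-wb$, we see that $P_0$ is given over $K$ by
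\[x_3^2+2a^2=-2vb^2.\]
Since $-2$ is not a square in $k$, the left side has even $v$-adic valuation unless $x_3=a=0$. The right side has odd valuation unless $b=0$. So $P_0(K)=\varnothing$. Both cases are impossible, and $X$ has no model over $R$.
\end{proof}

For instance, the curve $y^2=x^5+ax^3+x$ with $a$ general has $G=(\Z/2\Z)^2$, $r=1$ and $(e_1,e_2,e_3)=(2,2,4)$. It satisfies (i). So the semilocal hypothesis in Theorem~\ref{main}(a) cannot be omitted even in genus $2$.

\end{document}
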